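# A short proof of the thin-shell theorem for Schatten balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Radke–Vritsiou thin-shell theorem for Schatten balls, including its lower bound, in all the matrix spaces that they treat. The upper bound comes out for every $p\in[1,\infty]$. The main step is that the repulsion between singular values alone gives $\operatorname{Var}(x_1^2+\dots+x_n^2)\le 16\,\mathbb E x_1^4$, by the Brascamp–Lieb and Cauchy–Schwarz inequalities.

## 1. Introduction

Let $N\ge2$, and let $\mathcal M$ be one of the following real vector spaces of $N\times N$ matrices:

- all matrices over $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$;
- the complex symmetric matrices;
- the antisymmetric Hermitian matrices;
- the complex Hermitian matrices.

Its dimension $d$ satisfies $N^2/4\le d\le4N^2$. Write $\|T\|_p$ for the $\ell_p$ norm of the singular values of $T$, and put
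$$
K_p=\{T\in\mathcal M:\|T\|_p\le1\},\qquad F(T)=\|T\|_2^2,\qquad
\sigma^2(K_p)=d\,\frac{\operatorname{Var}_{K_p}F}{(\mathbb E_{K_p}F)^2},
$$
where $K_p$ carries the uniform probability measure. For $p<\infty$, let $X_p$ be a random matrix in $\mathcal M$ with density proportional to $e^{-\|T\|_p^p}$. Let $X_\infty$ be uniform on $K_\infty$. The letter $C$ denotes positive absolute constants.

**Theorem.** *For each of these spaces and every $p\in[1,\infty]$:*

**(a)** $\operatorname{Var}F(X_p)\le CN^{4/p}$;

**(b)** $\sigma^2(K_p)\le C$;

**(c)** $\sigma^2(K_p)\ge C^{-1}\exp\big(-5N^2(\log N)/p\big)$.

### Previous results

Barthe and Cordero-Erausquin [3] proved $\sigma^2(K_p)\le CN$ for the full matrix spaces. The main theorem of Radke and Vritsiou [19, Theorem 4 of the February 2016 version] gives (a) and (b) for $p\ge N^t\log N$, $t>0$, with an additional factor $\max\{N^{2-t},1\}$. It also gives $\sigma(K_p)\gtrsim1$ for $p\gtrsim N^2\log N$. The theorem above contains all of these assertions.

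Their proof obtains the variance from cancellations between much larger moments. It uses fine estimates for ratios of Gamma functions, and the volume and moment estimates of [14, 17].

Vritsiou [20] reproved the case $p=\infty$ with Selberg-type integrals. She also covered real symmetric and quaternionic self-adjoint matrices, which are not part of the Radke–Vritsiou theorem and are not treated here. For self-adjoint matrices and fixed $p>3$, Dadoun, Fradelizi, Guédon and Zitt [10] found the limit of $\sigma^2(K_p)$ using fluctuation theory for $\beta$-ensembles; see also [11].

The thin-shell bound is now known for all isotropic log-concave measures. Klartag and Lehec [16] proved it by stochastic localization and parallel coupling. Chen and Klartag [9] obtained the sharp constant using moment measures and the Monge–Ampère equation. Proofs of the stronger KLS conjecture have since appeared; see, for example, [4]. These results give (b) whenever $K_p$ is isotropic up to scaling, as it is in the full matrix spaces. They do not give (c).

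### What is new

The contribution is the proof, and chiefly Lemma 1. That lemma bounds the variance by a single fourth moment, so no cancellation is needed and a crude moment estimate finishes the upper bound. The lower bound reduces to $p=\infty$ by an inclusion of convex bodies. There it follows from an identity whose terms are nonnegative.

We use no Gamma-function estimates, volume asymptotics, Selberg integrals or limit theorems, and no form of the general thin-shell theorem. Only the two classical facts in Section 2 are quoted.

Several ingredients are borrowed. Convexity of the interaction between ordered particles is a standard tool for one-dimensional gases; see [7, 8]. The integration by parts goes back to Aomoto [2] and to [14, 17], and versions of (2) and (3) below appear in [19]. The splitting of the Hermitian case is due to Forrester [13] and Edelman and La Croix [12], and is also used in [19]. We prove these identities and the splitting below.

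## 2. Two classical facts

For integers $n\ge1$, $1\le b\le4$ and $0\le c\le3$, let
$$
w(x)=\prod_{i<j}|x_i^2-x_j^2|^b\prod_i|x_i|^c,\qquad x\in\mathbb R^n .
$$
Call a function on $\mathbb R^n$ *invariant* if it is unchanged by permutations and sign changes of the coordinates.

**Weyl's integration formula** ([1, §4.1], [15, Chapter 3], [18, Chapter 13]). Let $x(T)\in\mathbb R^n$ list the singular values of $T$. In the antisymmetric case they come in equal pairs, with an extra zero when $N$ is odd, and we list one from each pair. For every measurable invariant $\phi\ge0$,
$$
\int_{\mathcal M}\phi(x(T))\,dT=\mathrm{const}\cdot\int_{\mathbb R^n}\phi(x)\,w(x)\,dx,
$$
with the following parameters.

| $\mathcal M$ | $n$ | $b$ | $c$ |
|---|---|---|---|
| all matrices over $\mathbb F$, with $\beta=\dim_{\mathbb R}\mathbb F$ | $N$ | $\beta$ | $\beta-1$ |
| complex symmetric | $N$ | $1$ | $1$ |
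| antisymmetric Hermitian, $N$ even | $N/2$ | $2$ | $0$ |
| antisymmetric Hermitian, $N$ odd | $(N-1)/2$ | $2$ | $2$ |

For Hermitian matrices the formula holds with $n=N$ and with $w$ replaced by $\Delta(x)^2$, where $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

**The Brascamp–Lieb variance inequality** ([6, Theorem 4.1]; for convex domains, [5, Proposition 2.1]). Consider a probability density proportional to $e^{-W}$ on an open convex set, with $W$ smooth and $\nabla^2W$ positive definite. Every smooth square-integrable function $f$ satisfies
$$
\operatorname{Var}f\le\mathbb E\,\langle(\nabla^2W)^{-1}\nabla f,\nabla f\rangle
=\mathbb E\,\sup_{v\ne0}\frac{\langle\nabla f,v\rangle^2}{\langle\nabla^2W\,v,v\rangle}. \tag{1}
$$

## 3. Three lemmas on singular values

For $1\le p<\infty$, let $\mu_p$ be the probability measure on $\mathbb R^n$ with density proportional to $w(x)e^{-\|x\|_p^p}$. Let $\mu_\infty$ have density proportional to $w$ on $[-1,1]^n$. Put
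$$
Q=\sum_ix_i^2,\qquad P=\sum_ix_i^4,\qquad m_s=\mathbb E|x_1|^s .
$$

**Lemma 1.** *Under $\mu_p$, $1\le p<\infty$, we have $\operatorname{Var}Q\le16\,m_4$.*

*Proof.* This is trivial for $n=1$, so let $n\ge2$. The density, $Q$ and $P$ are invariant. We may therefore compute $\operatorname{Var}Q$ and $\mathbb EP$ after conditioning on the convex cone $\{x_1>\dots>x_n>0\}$. There the density is proportional to $e^{-W}$, where
$$
W=\sum_i(x_i^p-c\log x_i)-b\sum_{i<j,\,\pm}\log(x_i\pm x_j).
$$
The first sum is convex, so for $v\ne0$,
$$
\langle\nabla^2W\,v,v\rangle\ge\sum_{i<j,\,\pm}\Big(\frac{v_i\pm v_j}{x_i\pm x_j}\Big)^2>0 .
$$
On the other hand,
$$
(n-1)\langle\nabla Q,v\rangle=2\sum_{i<j}(x_iv_i+x_jv_j)=\sum_{i<j,\,\pm}(x_i\pm x_j)(v_i\pm v_j).
$$
By Cauchy–Schwarz and the inequality $(s+t)^4+(s-t)^4\le8(s^4+t^4)$,
$$
\frac{\langle\nabla Q,v\rangle^2}{\langle\nabla^2W\,v,v\rangle}
\le\frac1{(n-1)^2}\sum_{i<j,\,\pm}(x_i\pm x_j)^4\le\frac{8P}{n-1}.
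$$
Now (1) gives $\operatorname{Var}Q\le8\,\mathbb EP/(n-1)=8nm_4/(n-1)\le16m_4$. ∎

The other two lemmas use the divergence theorem. For a polynomial vector field $u$, set $Du=w^{-1}\operatorname{div}(wu)$. The weight $w$ is the absolute value of a polynomial, so it is locally Lipschitz and its zeros create no boundary terms.

Write $x^k=(x_1^k,\dots,x_n^k)$. For even $k\ge0$, differentiation gives
$$
Dx^{k+1}=(k+1+c)\sum_ix_i^k+2b\sum_{i<j}\frac{x_i^{k+2}-x_j^{k+2}}{x_i^2-x_j^2}.
$$
With $a=b(n-1)+c+1$ and $\lambda=2b(n-1)+c+3$, the first three cases are
$$
Dx=an,\qquad Dx^3=\lambda Q,\qquad Dx^5=(\lambda+2)P+b(Q^2-P). \tag{2}
$$

**Lemma 2.** *Under $\mu_p$, $1\le p<\infty$, we have $m_1\le4n^{1/p}$ and $m_4\le(5m_1)^4$.*

*Proof.* Integration by parts gives, for even $k$,
$$
\mathbb E\,Dx^{k+1}=\mathbb E\,\big\langle x^{k+1},\nabla\|x\|_p^p\big\rangle=pn\,m_{p+k}. \tag{3}
$$
For $k=0$ this says $pm_p=a\le4n$, so $m_1\le m_p^{1/p}\le4n^{1/p}$.

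Since $Q^2\le nP$, we have $Dx^5\le(3b(n-1)+c+5)P\le5aP$. The case $k=4$ of (3) therefore gives $m_{p+4}\le5m_pm_4$. By Hölder's inequality $s\mapsto\log m_s$ is convex, so $m_{s+4}/m_s$ is nondecreasing in $s$. Hence
$$
\frac{m_4^{5/4}}{m_1}\le\frac{m_5}{m_1}\le\frac{m_{p+4}}{m_p}\le5m_4 ,
$$
which is the second claim. ∎

Lemmas 1 and 2 give $\operatorname{Var}Q\le(10m_1)^4$. Since also $m_1^2\le m_2=\mathbb EQ/n$, we obtain, for $1\le p<\infty$,
$$
\operatorname{Var}Q\le Cn^{4/p},\qquad \operatorname{Var}Q\le\frac{C}{n^2}(\mathbb EQ)^2. \tag{4}
$$

**Lemma 3.** *Under $\mu_\infty$ we have $\operatorname{Var}Q\ge1/288$.*

*Proof.* If $u$ is tangent to the faces of the cube, then $\mathbb E\,Du=0$. We use three such fields, whose divergences follow from (2):
$$
\begin{aligned}
D(x-x^3)&=an-\lambda Q,\\
D\big(Q\,(x-x^3)\big)&=Q\,(an-\lambda Q)+2(Q-P),\\
D(x^3-x^5)&=\lambda(Q-P)-2P-b(Q^2-P).
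\end{aligned}
$$
The first gives $\mathbb EQ=an/\lambda$. The second then gives $\lambda\operatorname{Var}Q=2\,\mathbb E(Q-P)$. By the third,
$$
\lambda^2\operatorname{Var}Q=2\,\mathbb E\big[2P+b(Q^2-P)\big]\ge2\,\mathbb EQ^2\ge2(an/\lambda)^2,
$$
where we used $0\le P\le Q^2$ and $b\ge1$. Since $\lambda\le3a$ and $\lambda\le8n$, it follows that $\operatorname{Var}Q\ge2/(9\cdot64)$. ∎

## 4. Proof of the theorem

**From singular values to matrices.** Let $1\le p\le\infty$. By Weyl's formula, $F(X_p)$ has the law of $Q$ under $\mu_p$ in the full and complex symmetric cases. In the antisymmetric case it has the law of $2^{1-2/p}Q$.

In the Hermitian case, expand $\Delta(x)=\det(x_i^k)_{1\le i\le N,\ 0\le k<N}$ along the columns with odd $k$:
$$
\Delta(x)=\sum_{|I|=\lfloor N/2\rfloor}\pm\,\Delta\big((x_i^2)_{i\notin I}\big)\,\Delta\big((x_i^2)_{i\in I}\big)\prod_{i\in I}x_i .
$$
Square this and average over sign changes. The cross terms vanish, since each is odd in some variable. The remaining terms differ only by permutations of the variables.

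Thus, in integrals of invariant functions, $\Delta^2$ may be replaced by a constant times the product of two weights $w$ in disjoint sets of variables. Their parameters $(n,b,c)$ are $(\lceil N/2\rceil,2,0)$ and $(\lfloor N/2\rfloor,2,2)$. Both $e^{-\|x\|_p^p}$ and the indicator of the cube factor as well. So $F(X_p)$ has the law of a sum $Q'+Q''$ of two independent variables of the kind studied in Section 3.

In all cases $N/3\le n\le N$. Hence (4) gives, for $p<\infty$,
$$
\operatorname{Var}F(X_p)\le CN^{4/p},\qquad
\frac{\mathbb EF(X_p)^2}{(\mathbb EF(X_p))^2}\le1+\frac Cd, \tag{5}
$$
and Lemma 3 gives
$$
\operatorname{Var}_{K_\infty}F\ge1/288. \tag{6}
$$

**Proof of (a) and (b).** Let $p<\infty$. Part (a) is the first inequality in (5). The identity
$$
e^{-\|T\|_p^p}=\int_0^\infty e^{-s}\,\mathbf 1_{s^{1/p}K_p}(T)\,ds
$$
shows that $X_p$ has the law of $RY$, where $Y$ is uniform on $K_p$ and $R>0$ is independent of $Y$. Since $\mathbb ER^4\ge(\mathbb ER^2)^2$,
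$$
1+\frac{\sigma^2(K_p)}d=\frac{\mathbb EF(Y)^2}{(\mathbb EF(Y))^2}
\le\frac{\mathbb EF(X_p)^2}{(\mathbb EF(X_p))^2}\le1+\frac Cd .
$$
This proves (b) for finite $p$. The inclusions
$$
N^{-1/p}K_\infty\subset K_p\subset K_\infty \tag{7}
$$
show that $\sigma^2(K_p)\to\sigma^2(K_\infty)$ as $p\to\infty$, so (b) also holds for $p=\infty$. Part (a) for $p=\infty$ follows from (b), because $F\le N$ on $K_\infty$ and $d\ge N^2/4$.

**Proof of (c).** Put $r=N^{-1/p}$, and let $|\cdot|$ denote volume. By (7) and scaling,
$$
\operatorname{Var}_{K_p}F=\min_{t\in\mathbb R}\frac1{|K_p|}\int_{K_p}(F-t)^2
\ge\min_{t\in\mathbb R}\frac1{|K_\infty|}\int_{rK_\infty}(F-t)^2
=r^{d+4}\operatorname{Var}_{K_\infty}F .
$$
Now use (6), together with $\mathbb E_{K_p}F\le N$, $d\ge N^2/4$ and $d+4\le5N^2$. We obtain
$$
\sigma^2(K_p)\ge\frac1{1152}\,N^{-5N^2/p}.
$$
This completes the proof of the theorem. ∎

## 5. A complement: negative correlation

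The second main result of [19] says that a thin-shell bound forces the squared singular values to be negatively correlated. For completeness we give their deduction, which by (4) applies to every $p$.

**Corollary.** *Under $\mu_p$, with $n\ge2$ and $1\le p<\infty$,*
$$
m_4\ge\Big(\frac32-\frac Cn\Big)m_2^2,\qquad
(n-1)\operatorname{Cov}(x_1^2,x_2^2)\le-\Big(\frac12-\frac Cn\Big)m_2^2 .
$$

*Proof.* By (4),
$$
n(m_4-m_2^2)+n(n-1)\operatorname{Cov}(x_1^2,x_2^2)=\operatorname{Var}Q\le Cm_2^2. \tag{8}
$$
In particular $\mathbb Ex_1^2x_2^2\le(1+C/n^2)m_2^2$. By (2) and (3), the Cauchy–Schwarz inequality $m_{p+2}^2\le m_pm_{p+4}$ reads
$$
\frac{\lambda^2}{a}\,m_2^2\le(\lambda+2)m_4+b(n-1)\,\mathbb Ex_1^2x_2^2 .
$$
Since $a=bn+O(1)$ and $\lambda=2bn+O(1)$, the first claim follows. Substituting it into (8) gives the second. ∎

The corollary also holds for the Hermitian weight $\Delta^2$, with $n=N$. Its moments $m_2$ and $m_4$ are the same convex combination of the corresponding moments of the two factors in Section 4. The first claim therefore follows from Jensen's inequality, and the second from (5), as in (8).
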